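\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of derived equivalence for the stratified Mukai flop
on $G(2,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This note concerns a $9$-dimensional test case of the following conjecture of
Bondal--Orlov \cite{BO} and Kawamata \cite{KawamataDK}.
We work over $\mathbb{C}$ and write $D^b(X)$ for the bounded derived category
of coherent sheaves.

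\begin{Conj}
If $f: Y \to X$ and $f^+: Y \to X^+$ are proper birational morphisms of smooth
quasi-projective varieties with $f^*K_X = f^{+*}K_{X^+}$, then $D^b(X)$ and
$D^b(X^+)$ are equivalent.
\end{Conj}

For the stratified Mukai flop on $G(2,4)$, Namikawa \cite{Namikawa} found that
$Rf_*Lf^{+*}$ fails to be an equivalence.
Kawamata \cite{Kawamata} corrected it by a line bundle on $Y$, and proved that
the resulting functor $\Psi$ and its adjoint $\Phi$ are equivalences.
His proof follows Kapranov's six bundles through $\Phi$ and back.
It uses a vanishing theorem and a double filtration of symmetric powers.
Three of the six images are not locally free, so the torsion in their
pull-backs must also be analysed.
Cautis \cite[Remark~5.8]{Cautis} gave a second proof, valid for all $G(2,n)$,
which rests on the theory of categorical $\mathfrak{sl}_2$ actions \cite{CKL}.
See \cite{TseuWindow} for the relation of that theory to window categories.

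We give a short proof of Kawamata's theorem (Theorem~\ref{main}).
The Grassmannian is a quadric in $\mathbb{P}^5$, and a general point of $Y$
determines two points on it, one from each side of the flop.
The line joining them extends over all of $Y$ and defines a rank $2$ bundle
$\cP$ (Lemma~\ref{secant}).
From its direct images we obtain vector bundles which generate $D^b(X)$ and
$D^b(X^+)$ and which are exchanged by $\Phi$ and $\Psi$.
By symmetry only one direction has to be calculated.
The results we quote are Grothendieck duality, the direct image formula for a
smooth blow-up, and Kapranov's generators for the Grassmannian.

The last step, from generators to the equivalence, is adapted from
\cite{Kawamata}, and Lemma~\ref{taut} is a variant of Lemma~2.1 and
Corollary~2.2 there.
The shape of the generator is also known.
On $T^*G(2,4)$ it is that of the tilting bundle of Tseu \cite{Tseu} and
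Suter--Webster \cite{SW}, which followed work of Toda--Uehara \cite{TU}.
Tseu calculates its image under the equivalence of \cite{CKL} by means of the
Rickard complex and Lascoux resolutions.
Extension bundles are used to cross other flops by Segal \cite{Segal} and
Hara \cite{Hara}.
What we add is the bundle $\cP$ on $Y$ and the calculation that it permits.
We do not need to know that the generator is tilting.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Stratified Mukai flop}

The construction is Markman's \cite{Markman}.
Let $G$ be the Grassmannian of planes in a $4$-dimensional vector space $V$,
with tautological sequence $0 \to S \to V \otimes \cO_G \to Q \to 0$ and
$\cO_G(1) = \det Q$. Put
\[
X = \{(p,A) \in G \times \End V \mid \im A \subset S_p,\
A|_{S_p} \text{ is a scalar } t\}.
\]
Thus $t = \frac12 \operatorname{tr} A$, and the projection $\pi: X \to G$ is a
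vector bundle of rank $5$.
In a local frame of $V \otimes \cO_G$ whose first two vectors span $S$,
\begin{equation}\label{matrix}
A = \begin{pmatrix} tI & C \\ 0 & 0 \end{pmatrix}, \qquad
t - A = \begin{pmatrix} 0 & -C \\ 0 & tI \end{pmatrix},
\end{equation}
where $t$ and the entries $c_{ij}$ of $C$ are fiber coordinates.
The locus $W$ where $A$ has rank at most $1$ is given by $t = \det C = 0$, and
has codimension $2$.

Let $f_1: X_1 \to X$ be the blow-up of the zero section, with exceptional
divisor $E_1$.
The equations $t = \det C = 0$ define a smooth surface in $\mathbb{P}^4$, so
the strict transform $W'$ of $W$ is smooth.
Let $f_2: Y \to X_1$ be the blow-up of $W'$, with exceptional divisor $D$.
Put $f = f_1 \circ f_2$ and $E = f_2^*E_1$.
(In \cite{Kawamata}, $E$ and $D$ are called $E_1'$ and $E_2$.)
The centers have codimensions $5$ and $2$, so $K_Y = f^*K_X + 4E + D$.

If $g$ blows up a smooth center of codimension $c$ in a smooth variety, with
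exceptional divisor $F$, then $\cO \to Rg_*\cO(kF)$ is an isomorphism for
$0 \le k < c$. Hence, for $l = 0,1$,
\begin{align}
\cO_X \xrightarrow{\ \sim\ } Rf_*\cO_Y(kE + lD) &\qquad (0 \le k \le 4),
\label{push} \\
Rf_*\cO_E(kE + lD) = 0 &\qquad (1 \le k \le 4), \label{zero}
\end{align}
the second line being a consequence of the first.

\begin{Lem}\label{minors}
On $Y$, the entries of $A$ generate the ideal $\cO_Y(-E)$, and its
$2 \times 2$ minors generate $\cO_Y(-2E-D)$. The same holds for $t - A$.
\end{Lem}

\begin{proof}
Locally on $X_1$ we have $(t,C) = e \cdot (t_1,C_1)$, where $e$ is an equation
of $E_1$, and $t_1$ and the entries of $C_1$ have no common zero.
This settles the entries.
The nonzero minors of either matrix in (\ref{matrix}) are, up to sign, $t^2$,
$tc_{ij}$ and $\det C$.
They generate $e^2 \cdot (t_1, \det C_1)$, and $(t_1, \det C_1)$ is the ideal
of $W'$.
\end{proof}

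We mark with ${}^+$ the objects obtained from $V^*$ in place of $V$.
The maps $(p,A) \mapsto A$ on $X$ and $(q,B) \mapsto {}^tB$ on $X^+$ have the
same image $Z \subset \End V$, and both are isomorphisms over the open set
$Z^\circ$ of matrices of rank $2$.
The flop is the diagram $X \to Z \leftarrow X^+$.

As the last proof shows, $Y$ arises from $X$ by blowing up first the entries
and then the minors of $A$.
So it is the closure of the graph of $([A], [\Lambda^2A])$.
Since $[\Lambda^2A]$ is the image of $(\im A, \im {}^tA)$ under the
Pl\"ucker and Segre embeddings, $Y$ is the closure of
\[
\{(A, [A], \im A, \im {}^tA) \mid A \in Z^\circ\}
\subset Z \times \mathbb{P}(\End V) \times G \times G^+.
\]
This description and Lemma~\ref{minors} are symmetric under transposition.
We thus recover Markman's identifications $Y = Y^+$, $E = E^+$ and $D = D^+$.
In particular (\ref{push}) and (\ref{zero}) also hold for $f^+: Y \to X^+$.

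From now on a bundle and its pull-backs are denoted by the same letter.
Let $\cO_Y(H)$ and $\cO_Y(H^+)$ be the pull-backs of $\cO_G(1)$ and
$\cO_{G^+}(1)$.

\begin{Lem}\label{taut}
Let $(M,M^+)$ be $(S,S^+)$ or $(Q^*,Q^{+*})$.
There is an exact sequence $0 \to M^*(E) \to M^+ \to L \to 0$ on $Y$ with
$Rf_{2*}L = 0$. Moreover,
\begin{equation}\label{class}
-H^+ \sim H + 2E + D.
\end{equation}
\end{Lem}

\begin{proof}
The map ${}^tA$ kills $S^\perp$ and has image in $S^+$.
The map $t - A$ kills $S$, and it has image in $(S^+)^\perp = Q^{+*}$ because
its transpose kills $S^+$. So these maps factor as
\[
V^* \otimes \cO_Y \twoheadrightarrow S^* \to S^+
\hookrightarrow V^* \otimes \cO_Y, \qquad
V \otimes \cO_Y \twoheadrightarrow Q \to Q^{+*}
\hookrightarrow V \otimes \cO_Y,
\]
with locally split outer arrows.
By Lemma~\ref{minors}, the middle arrow comes from a nowhere zero map
$\alpha: M^*(E) \to M^+$ whose determinant has divisor $D$.
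This gives (\ref{class}).
It also shows that $\alpha$ is injective and that its cokernel $L$ is a line
bundle on $D$.

On a fiber $\gamma \cong \mathbb{P}^1$ of $D \to W'$, the bundle $M^*(E)$ is
trivial and $M^+$ has degree $D \cdot \gamma = -1$.
The image of $\alpha|_\gamma$ is a line bundle of degree $0$, being a quotient
of one trivial bundle and a subbundle of another.
Hence $L|_\gamma \cong \cO(-1)$, and $Rf_{2*}L = 0$.
\end{proof}

\begin{Lem}\label{secant}
There is a vector bundle $\cP$ on $Y$ with two exact sequences
\begin{gather*}
0 \to \cO_Y(-H) \to \cP \to \cO_Y(H + E) \to 0, \\
0 \to \cO_Y(-H^+) \to \cP \to \cO_Y(H^+ + E) \to 0.
\end{gather*}
\end{Lem}

\begin{proof}
The wedge product is a nondegenerate symmetric form on $U = \Lambda^2V$.
Let $\ell = \Lambda^2S = \cO_G(-1)$, a line subbundle of $U \otimes \cO_G$ with
$\ell^\perp = S \wedge V$.
For a point of $X$, the traceless matrix $A - t/2$ acts on $U$ by the skew
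operator
\[
\xi(v \wedge w) = Av \wedge w + v \wedge Aw - t\, v \wedge w,
\]
which we also regard as an element of $\Lambda^2U$.
For $v \in S$ we get $\xi(v \wedge w) = v \wedge Aw \in \ell$, so
$\xi(\ell^\perp) \subset \ell$.
This says that $\xi$ maps to zero in
$\Lambda^2(\ell^\perp)^* = \Lambda^2(U/\ell)$, that is,
\[
\xi \in \ell \wedge U \cong \ell \otimes (U/\ell).
\]
If $\xi = 0$, then $A = t/2$ is a scalar matrix of rank at most $2$, so
$A = 0$.
Hence $A \mapsto \xi$ identifies $X$ with the rank $5$ bundle
$\ell \otimes (U/\ell)$ over $G$.

On the blow-up of its zero section, this bundle has the tautological line
subbundle $\cO(E_1)$.
On $Y$ we therefore have a line subbundle $\cO_Y(H+E) \subset U/\ell$.
Let $\cP \subset U \otimes \cO_Y$ be its inverse image.
This gives the first sequence. Away from $E$, we have $\cP = \im \xi$.

The map $(S^+_q, B) \mapsto ((S^+_q)^\perp, t - {}^tB)$ is an isomorphism of
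vector bundles $X^+ \to X$ over the isomorphism $G^+ \cong G$.
Through it, the same construction yields a subbundle
$\cP' \subset U \otimes \cO_Y$ which fits into the second sequence.
Here $A$ has been replaced by $t - A$, and so $\xi$ by $-\xi$.
Thus the subbundles $\cP$ and $\cP'$ agree away from $E$, hence everywhere.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Derived equivalence}

Kawamata's functors $\Phi: D^b(X) \to D^b(X^+)$ and
$\Psi: D^b(X^+) \to D^b(X)$ are
\begin{equation}\label{functors}
\begin{split}
\Phi(a) &= Rf^+_*(Lf^*a \otimes \cO_Y(3E + D)), \\
\Psi(b) &= Rf_*(Lf^{+*}b \otimes \cO_Y(E)).
\end{split}
\end{equation}
Since $K_Y = f^{+*}K_{X^+} + 4E + D$, Grothendieck duality makes $\Psi$ right
adjoint to $\Phi$.

Put $P = f_*\cP$ and $P^+ = f^+_*\cP$.
Apply (\ref{push}) to the outer terms of the first sequence of
Lemma~\ref{secant}, and of its twist by $3E + D$.
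We obtain an exact sequence and isomorphisms
\begin{gather}
0 \to \cO_X(-1) \to P \to \cO_X(1) \to 0, \label{ext} \\
P \xrightarrow{\ \sim\ } Rf_*\cP \xrightarrow{\ \sim\ } Rf_*(\cP(3E + D)).
\label{pushP}
\end{gather}
The second sequence gives the same statements for $P^+$. Define
\[
T = \cO_X \oplus \cO_X(-1) \oplus S \oplus Q^* \oplus P \oplus P(-1),
\]
and let $T^+$ be the corresponding vector bundle on $X^+$.
An object {\em generates} a triangulated category if it lies in no proper
thick subcategory.

\begin{Lem}\label{generate}
$T$ generates $D^b(X)$, and $T^+$ generates $D^b(X^+)$.
\end{Lem}

\begin{proof}
By Kapranov \cite{Kapranov}, the bundles $(\Sym^iS^*)(j)$ with $i,j \ge 0$ and
$i + j \le 2$ together generate $D^b(G)$. Their twists by $\cO(-1)$ are
\[
\cO(-1),\quad \cO,\quad \cO(1),\quad S,\quad S^*,\quad (\Sym^2S^*)(-1).
\]
The thick subcategory $\mathcal{C}$ generated by $T$ contains $\cO_X(1)$ and
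$\cO_X(-2)$ by (\ref{ext}).
It contains $S^*$ because of $0 \to Q^* \to V^* \otimes \cO \to S^* \to 0$.
The second exterior power of this sequence, twisted by $\cO(-1)$, is
\[
0 \to \cO(-2) \to \Lambda^2V^* \otimes \cO(-1) \to V^* \otimes S
\to (\Sym^2S^*)(-1) \to 0.
\]
So $\mathcal{C}$ contains the pull-backs of all six bundles, and hence every
$\cO_X(j)$.
As $\pi$ is affine, $\cO_X(1)$ is ample, and any coherent sheaf has a left
resolution by finite sums of the $\cO_X(j)$.
As $X$ is smooth, the sheaf is a direct summand in $D^b(X)$ of a sufficiently
long finite piece of this resolution.
Thus $\mathcal{C} = D^b(X)$. The proof for $T^+$ is the same.
\end{proof}

\begin{Lem}\label{exchange}
$\Psi(T^+) \cong T(1)$ and $\Phi(T(1)) \cong T^+$.
\end{Lem}

\begin{proof}
By (\ref{class}) we have $E - H^+ \sim H + 3E + D$, so (\ref{push}) gives
\[
\Psi(\cO_{X^+}) \cong \cO_X, \qquad \Psi(\cO_{X^+}(-1)) \cong \cO_X(1).
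\]
For $M = S$ or $Q^*$, twist the sequence of Lemma~\ref{taut} by
$E = f_2^*E_1$. Then (\ref{push}) gives
\[
\Psi(M^+) \cong Rf_*(M^*(2E)) \cong M^* \cong M(1).
\]

The evaluation map $P^+ \to \cP$ on $Y$ is the identity on the subbundle
$\cO_Y(-H^+)$, and it is the inclusion $\cO_Y(H^+) \subset \cO_Y(H^+ + E)$ on
the quotients. Hence $\cP(-E) \subset P^+ \subset \cP$, with successive
quotients $\cO_E(-H^+)$ and $\cO_E(H^+ + E)$.
Twist the first inclusion by $E$ and the second by $E - H^+$:
\begin{gather*}
0 \to \cP \to P^+(E) \to \cO_E(H + 3E + D) \to 0, \\
0 \to P^+(E - H^+) \to \cP(H + 3E + D) \to \cO_E(2E) \to 0.
\end{gather*}
By (\ref{zero}), $Rf_*$ kills both right-hand terms. So (\ref{pushP}) gives
\[
\Psi(P^+) \cong P, \qquad \Psi(P^+(-1)) \cong P(1).
\]
The six images add up to $T(1)$.

Interchanging the two sides of the flop, we get
$Rf^+_*(T \otimes \cO_Y(E)) \cong T^+(1)$.
Since $H + 3E + D \sim E - H^+$, this is the second assertion.
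\end{proof}

\begin{Thm}[Kawamata]\label{main}
The functors $\Phi$ and $\Psi$ of {\rm (\ref{functors})} are mutually inverse
equivalences.
\end{Thm}

\begin{proof}
By Lemma~\ref{exchange}, the unit $T(1) \to \Psi\Phi(T(1))$ and the counit
$\Phi\Psi(T^+) \to T^+$ are maps between vector bundles of equal rank.
The adjunction is compatible with restriction over open subsets of $Z$, and
$f$ and $f^+$ are isomorphisms over $Z^\circ$.
So the two maps are invertible outside $W$ and $W^+$ respectively.
These sets have codimension $2$, hence the determinants vanish nowhere and both
maps are isomorphisms.

The objects on which the unit is an isomorphism form a thick subcategory, and
likewise for the counit.
By Lemma~\ref{generate} these subcategories are all of $D^b(X)$ and $D^b(X^+)$.
\end{proof}

\begin{Rem}
(1) The proof accounts for Kawamata's choice of line bundle.
If $\cO_Y(E)$ is replaced by $\cO_Y(kE)$ in the definition of $\Psi$, the
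calculation for $P^+$ and $P^+(-1)$ meets coefficients of $E$ from $k-1$ to
$k+3$.
These lie in the range of (\ref{push}) only for $k = 1$.
Namikawa's functor is the case $k = 0$.

(2) Lemma~\ref{secant} depends on the isomorphism
$\mathfrak{sl}_4 \cong \mathfrak{so}_6$.
The argument therefore does not reprove the result of \cite{Cautis} for
$G(2,n)$ with $n \ge 5$.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
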